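\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\wi}{\widetilde}
\newcommand{\un}{\mathbf{1}}
\newcommand{\tv}[1]{\left\Vert #1\right\Vert_{\mathrm{tv}}}
\newcommand{\tq}{t_{\mathrm{qs}}}
\newcommand{\tm}{t_{\mathrm{mid}}}
\newcommand{\td}{\tilde t}

\title{On the time needed to reach quasi-stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diaconis and Miclo compared the convergence to quasi-stationarity of a finite absorbing Markov process with the convergence to equilibrium of its Doob transform. On each side, their comparison loses twice the amplitude of the first Dirichlet eigenvector. We replace the loss in the upper bound by the constant 2, at the price of a delay read off the laws of the absorption time. Adding this delay to the mixing time of the Doob transform gives, up to universal factors, the time needed to reach quasi-stationarity with any accuracy below an explicit threshold. For reversible processes, the sum is equivalent to the time needed to hit large sets conditionally on survival, in a form which involves no eigenvector. We also identify the best bound that can be deduced from the amplitude and a reversible Doob transform. Birth and death processes are treated as an application.
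\end{abstract}

{\small
\noindent\textbf{Keywords:} absorbing Markov process, quasi-stationary measure, Doob transform, mixing time, hitting time, maximal inequality, birth and death process.

\smallskip
\noindent\textbf{MSC2020:} primary: 60J27, secondary: 60E15, 47D08, 37A30.
}

\section{Introduction}

Let a particle on $\{0,\dots,N\}$ jump at rate 1 to each neighbor, except that it goes from $N$ to $N-1$ at rate 2 and dies at 0. Write $\mu_t$ for its law at time $t$ given that it is alive, and $\nu$ for the limit of $\mu_t$. Conditioned to live forever, the particle is an ergodic Markov process, with law $\wi\mu_t$ and equilibrium $\wi\eta$. The main theorem of Diaconis and Miclo \cite{DM} compares the two convergences, within a factor close to $4N/\pi$ on each side. We will see in Subsection \ref{bd} that for any initial law and all $t\geq 0$,
\begin{equation}\label{walk}
\tv{\wi\mu_t-\wi\eta}\leq 2\tv{\mu_t-\nu},\qquad
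\tv{\mu_{t+N^2/4}-\nu}\leq 2\tv{\wi\mu_t-\wi\eta}.
\end{equation}
The large factor has been traded for a delay, and the resulting bound on the convergence time drops from order $N^2\ln N$ to order $N^2$. For this walk the order $N^2$ is known \cite{DM,DHS}. Our purpose is to show that the same trade is possible for every finite process, and that it leads to two-sided estimates with universal constants.

\medskip
Here is the setting. Let $S$ be a finite set with at least two points, $L$ an irreducible Markov generator on $S$, and $V\geq 0$ a function on $S$. The process $X$ moves according to $L$ and is absorbed at rate $V(X_t)$. The absorption time is $\tau$, and $\mu_t$ is the law of $X_t$ given $\tau>t$. A superscript $x$ indicates that the starting point is $x$. The minimum and maximum of a function $f$ are $f_\wedge$ and $f_\vee$. We put $\tv{\rho-\rho'}=\max_{A\subset S}|\rho(A)-\rho'(A)|$, which is half the norm used in \cite{DM}.

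The Perron--Frobenius theorem provides $\lambda_1\geq 0$, a probability $\nu>0$ and a function $\varphi>0$ such that
\[
\nu(L-V)=-\lambda_1\nu,\qquad (L-V)\varphi=-\lambda_1\varphi,\qquad \nu[\varphi]=1.
\]
The Doob transform is the Markov generator $\wi Lf=\varphi^{-1}(L-V+\lambda_1)(\varphi f)$. Its semi-group is $(\wi P_t)_{t\geq0}$, its invariant probability is $\wi\eta=\varphi\nu$, and $\wi\PP$, $\wi\EE$ refer to the process it generates. Set $\wi\mu_t=\wi\mu_0\wi P_t$, where $\wi\mu_0$ is the probability proportional to $\varphi\mu_0$. In terms of the amplitude $a=\varphi_\vee/\varphi_\wedge$, Theorem 1 of \cite{DM} reads
\begin{equation}\label{DM}
\frac1{2a}\tv{\wi\mu_t-\wi\eta}\leq\tv{\mu_t-\nu}\leq 2a\tv{\wi\mu_t-\wi\eta}.
\end{equation}

Instead of $a$, we work with $\kappa=\varphi_\vee$ and with
\[
m_t(x)=\frac{e^{\lambda_1t}\,\PP_x[\tau>t]}{\varphi(x)},\qquad M_t=\max_{x\in S}m_t(x),\qquad \sigma=\min\{t\geq 0: M_t\leq 2\}.
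\]
Since $m_t=\wi P_t[1/\varphi]$ and $\wi\eta[1/\varphi]=1$, the quantity $M_t$ is non-increasing and tends to 1. Thus $\sigma$ is the time after which no survival probability exceeds twice its exponential asymptote. Note that $\kappa\geq1$ and $\kappa M_0=a$.

\begin{theo}\label{th1}
For any initial law $\mu_0$ and any $t\geq 0$,
\[
\frac1\kappa\tv{\wi\mu_t-\wi\eta}\leq\tv{\mu_t-\nu}\leq\min_{0\leq u\leq t}M_u\tv{\wi\mu_{t-u}-\wi\eta}.
\]
In particular $\tv{\mu_{t+\sigma}-\nu}\leq 2\tv{\wi\mu_t-\wi\eta}$.
\end{theo}

With $u=0$, the ratio between the two bounds is $a$, where it was $4a^2$ in \eqref{DM}. The factors $1/\kappa$ and $M_u$ are optimal (Subsection \ref{two}). The real gain comes from $u>0$, and the next result shows that the delay is necessary. Define
\[
d(t)=\max_{x}\tv{\mu_t^x-\nu},\qquad \tilde d(t)=\max_x\tv{\wi P_t(x,\cdot)-\wi\eta}.
\]
Let $\tq(\epsilon)$ and $\td(\epsilon)$ be the first times at which these are at most $\epsilon$, and abbreviate $\td=\td(1/4)$. We also need a time that is defined without spectral data. Let $\tm$ be the infimum of the $t>0$ for which all the laws
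\[
\PP_x[X_t\in\cdot\mid\tau>2t],\qquad \PP_x[X_t\in\cdot\mid\tau>3t],\qquad x\in S,
\]
are within distance $1/5$ of one another.

\begin{theo}\label{th2}
{\rm(a)} For $0<\epsilon\leq1/2$,
\[
\max(\sigma,\td(\epsilon))\leq\tq(\epsilon/\kappa),\qquad \tq(2\epsilon)\leq\sigma+\td(\epsilon).
\]
Consequently, for $0<\epsilon\leq 1/(4\kappa^2)$,
\[
\tfrac13\,(\sigma+\td(\epsilon))\leq\tq(\epsilon)\leq 2\,(\sigma+\td(\epsilon)).
\]
{\rm(b)} We have $\frac14(\sigma+\td)\leq\tm\leq\sigma+4\td$.
\end{theo}

One would like $\tq(1/4)$ to be of order $\sigma+\td$ for all processes. This is false: already on two points, $\tq(1/4)$ and $\tq(1/\kappa)$ can stay bounded while $\sigma$ tends to infinity (Subsection \ref{two}). The distance $d$ only sees the last position of the conditioned trajectory, which may look settled long before the earlier positions do. Part (b) removes the difficulty by looking at the middle of the trajectory.

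Another remedy is to allow the conditioning to reach beyond the time of observation. Let $\mu_{t,s}$ be the law of $X_t$ given $\tau>t+s$. When $\mu_0=\nu$, it does not depend on $t$ and is denoted by $\nu_s$. Put
\[
D(t)=\sup_{x\in S,\ s\geq0}\tv{\mu^x_{t,s}-\nu_s},\qquad t_\star=\min\{t\geq0: D(t)\leq 1/4\}.
\]
Taking $s=0$ and $s\to\infty$ shows that $D\geq\max(d,\tilde d)$. Under reversibility, $t_\star$ has a probabilistic description. Let $T_A=\inf\{t\geq0:X_t\in A\}$, and for a probability $\alpha$ on $S$ define
\[
H_\alpha=\sup\big\{\EE_x[T_A\wedge u\mid\tau>u]\ :\ x\in S,\ u>0,\ \alpha(A)\geq1/2\big\}.
\]

\begin{theo}\label{th3}
Assume that $L$ is reversible. Then $\max(\sigma/2,\td)\leq t_\star\leq\sigma+2\td$, and for every probability $\alpha$ on $S$,
\[
\tfrac1{16}H_{\wi\eta}\leq t_\star\leq 50H_\alpha.
\]
Hence $t_\star$, $\tm$, $\sigma+\td$ and $\inf_\alpha H_\alpha$ agree up to universal factors. Moreover,
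\[
\forall\,t\geq0,\quad\sup_{\mu_0}\tv{\mu_t-\nu}\leq 2^{-\lfloor t/(50H_\alpha)\rfloor},
\qquad\text{and}\qquad \tq(1/(4\kappa))\geq\tfrac1{48}H_{\wi\eta}.
\]
\end{theo}

For the upper bound, $\alpha$ can be a Dirac mass or the reversible measure of $L$, so nothing has to be known about $\varphi$, $\nu$ or $\lambda_1$. The hitting time estimate needs reversibility even when $V\equiv0$: the rate 1 rotation on $\mathbb{Z}_N$ hits any point in mean time at most $N$, but mixes in a time of order $N^2$. Without reversibility, we prove $\td\leq t_\star\leq\sigma+2\td$, but no lower bound on $t_\star$ in terms of $\sigma$ alone.

\smallskip
Finally, suppose that, as in \eqref{DM}, only $\wi L$ and a bound $b\geq2$ on the amplitude are available. What is the best conclusion that can be drawn from these data? Let $E(b)$ be the smallest $t$ such that
\[
\wi\PP_x[T_{S\setminus B}>t]\leq\max(\wi\eta(B),1/b)\qquad\text{for all $x\in S$ and all $B$ with $\wi\eta(B)\leq1/2$.}
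\]

\begin{theo}\label{th4}
Fix an irreducible reversible generator $\wi L$ and $b\geq2$. The supremum of $\tq(1/4)$, over all absorbing processes with Doob transform $\wi L$ and amplitude at most $b$, lies between $E(b)/13$ and $35E(b)$.
\end{theo}

Let $e(v)$ be the largest expected exit time of the Doob process from a set of $\wi\eta$-mass at most $v$. By Markov's inequality and the Markov property, Theorem \ref{th4} gives
\[
\tq(1/4)\leq 140\sup_{1/b\leq v\leq1/2}e(v)\log_2(1/v).
\]
The bound of order $\td\ln b$ which follows from \eqref{DM} amounts to replacing every $e(v)$ by $e(1/2)$.

\medskip
Two general routes from the Doob transform to quasi-stationarity in total variation have been used. The first is \eqref{DM}, for which the amplitude is estimated in \cite{DM2}. The second goes through the convergence of the ratios $\wi P_t(x,y)/\wi\eta(y)$, which Diaconis, Houston-Edwards and Saloff-Coste \cite{DHS} quantify on John and inner-uniform domains. Since
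\[
M_u\leq 1+a\,\tilde d(u)\qquad\text{and}\qquad M_u\leq\max_{x,y}\wi P_u(x,y)/\wi\eta(y),
\]
Theorem \ref{th1} recovers the time bounds of both routes up to constant factors. It can be exponentially better than both (Subsection \ref{prod}).

The closest precursor of Theorem \ref{th2} is due to Champagnat and Villemonais \cite{CV2}. They show, with unspecified constants, that uniform exponential convergence to $\nu$ forces $m_t$ to converge uniformly to 1, and that it is equivalent to uniform convergence of the conditioned process toward a uniformly ergodic Doob process. We reuse their argument in \eqref{invm} below. Their criterion in \cite{CV1} compares survival probabilities at all times, whereas $\tm$ needs only two horizons. Bounds in weighted norms on general spaces are given in \cite{CV3,DHJ}, and O\c{c}afrain \cite{Oc} works with Poincar\'e inequalities. As far as we know, none of these works determines the convergence time of an arbitrary process up to universal factors. The case $u=0$ of Theorem \ref{th1} is only a standard Lipschitz estimate for Boltzmann--Gibbs transformations (see Del Moral \cite{Del}).

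When $V\equiv0$, Theorem \ref{th3} reduces to the equivalence of mixing and hitting times due to Aldous \cite{Al}, Peres and Sousi \cite{PS} and Oliveira \cite{Ol}; see \cite{GKOP} for sets of mass $1/2$. The freedom in $\alpha$ is akin to the forget time of Lov\'asz and Winkler \cite{LW}. The use of Starr's maximal inequality in such questions comes from Basu, Hermon and Peres \cite{BHP} and Hermon and Peres \cite{HP}. The latter characterize the uniform mixing time by a quantity of the order of $E(\infty)$, and the proof of Theorem \ref{th4} adapts their method. The main new point in Theorem \ref{th3} is the control of $m_t$ by conditioned hitting times (Lemma \ref{boot}).

\medskip
Section \ref{proofs} proves the four theorems in order. Section \ref{examples} contains the examples.

\section{Proofs}\label{proofs}

Throughout, $\psi=1/\varphi=m_0$, so that $\nu=\psi\wi\eta$ and $\wi\eta[m_s]=1$ for all $s$. We often use the bound $|\rho[f]-\rho'[f]|\leq(f_\vee-f_\wedge)\tv{\rho-\rho'}$, valid for any probabilities $\rho,\rho'$.

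\subsection{Proof of Theorem \ref{th1}}

Let $F$ be a bounded functional of the trajectory on $[0,t]$. The definition of $\wi L$ and the Markov property give
$\EE_x[F;\tau>t+s]=e^{-\lambda_1(t+s)}\varphi(x)\,\wi\EE_x[F\,m_s(X_t)]$. Therefore
\begin{equation}\label{path}
\EE_x[F\mid\tau>t+s]=\frac{\wi\EE_x[F\,m_s(X_t)]}{m_{t+s}(x)}.
\end{equation}
For a probability $\rho$ and a function $g>0$, write $\Gamma_g(\rho)=g\rho/\rho[g]$. Integrating the first identity against the initial law, we get
\begin{equation}\label{gibbs}
\mu_{t,s}=\Gamma_{m_s}(\wi\mu_t),\qquad\nu_s=\Gamma_{m_s}(\wi\eta)=m_s\wi\eta.
\end{equation}
The Markov property at time $t$ also yields
\begin{equation}\label{markov}
\mu_{t+u,s}=\sum_z\mu_{t,u+s}(z)\,\mu^z_{u,s},\qquad\nu_s=\sum_z\nu_{u+s}(z)\,\mu^z_{u,s}.
\end{equation}

\begin{lem}\label{lip}
For probabilities $\rho,\rho'$ and $g>0$,
\[
\tv{\Gamma_g(\rho)-\Gamma_g(\rho')}\leq\frac{g_\vee}{\max(\rho[g],\rho'[g])}\tv{\rho-\rho'}.
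\]
\end{lem}
\begin{proof}
We may assume $\rho[g]\geq\rho'[g]$. Then $(\Gamma_g(\rho)-\Gamma_g(\rho'))_+\leq g\,(\rho-\rho')_+/\rho[g]$ pointwise. Sum over $S$.
\end{proof}

We have $\wi\mu_t=\Gamma_\varphi(\mu_t)$, $\wi\eta=\Gamma_\varphi(\nu)$ and $\nu[\varphi]=1$, so the lemma gives the lower bound of Theorem \ref{th1}. For the upper bound, observe that the same Markov kernel acts in both identities of \eqref{markov}. By \eqref{gibbs} and the lemma,
\begin{equation}\label{delay}
\tv{\mu_{t+u,s}-\nu_s}\leq\tv{\mu_{t,u+s}-\nu_{u+s}}\leq M_{u+s}\tv{\wi\mu_t-\wi\eta}\leq M_u\tv{\wi\mu_t-\wi\eta}.
\end{equation}
The case $s=0$ finishes the proof. \qed

\medskip
We record some consequences for later use. By \eqref{markov}, $\mu_t$ is a convex combination of the $\mu^x_t$, the function $d$ is non-increasing, and $D(t+u)\leq D(t)\min(1,2D(u))$. The last inequality is classical for $\tilde d$. Thus, for integers $k\geq1$,
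\begin{equation}\label{sub}
D(kt_\star)\leq2^{-k-1},\qquad\tilde d(k\td)\leq2^{-k-1}.
\end{equation}
From \eqref{delay} and $m_{t+u}=\wi P_tm_u$, we obtain
\begin{equation}\label{DMd}
D(t+u)\leq M_u\,\tilde d(t),\qquad|m_{t+u}-1|\leq M_u\,\tilde d(t).
\end{equation}
In particular, $\td\leq t_\star\leq\sigma+2\td$ for every process.

\subsection{Proof of Theorem \ref{th2}}

(a) By \eqref{gibbs} and $\nu[\varphi]=1$,
\begin{equation}\label{invm}
\frac1{m_t(x)}=\mu_t^x[\varphi]\geq1-\kappa\,d(t).
\end{equation}
So $d(t)\leq\epsilon/\kappa$ with $\epsilon\leq1/2$ implies $M_t\leq2$. By Theorem \ref{th1}, it also implies $\tilde d(t)\leq\epsilon$. This is the first inequality, and the second is contained in Theorem \ref{th1}.

Now let $\epsilon\leq1/(4\kappa^2)$. From $\tilde d(2t)\leq2\tilde d(t)^2$ we get $\td(\epsilon)\leq2\td(\kappa\epsilon)$ and $\td(\epsilon/2)\leq2\td(\epsilon)$. Hence $\sigma+\td(\epsilon)\leq3\tq(\epsilon)$ and $\tq(\epsilon)\leq\sigma+2\td(\epsilon)$.

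\smallskip
(b) Take $t=\sigma+4\td$ and $s\geq t$. By \eqref{sub} and \eqref{DMd},
\[
\tv{\mu^x_{t,s}-\nu_s}\leq\tfrac1{16},\qquad\tv{\nu_s-\wi\eta}=\tfrac12\,\wi\eta[|m_s-1|]\leq\tfrac1{32}.
\]
All the laws in the definition of $\tm$ are therefore within $3/16<1/5$ of one another. This is the upper bound.

Conversely, fix $t$ such that the laws $\rho_x=\mu^x_{t,t}$ and $\rho'_x=\mu^x_{t,2t}$, $x\in S$, are within $1/5$ of one another. Set $r=m_{2t}/m_t$ and $c=m_{3t}/m_{2t}$. By \eqref{gibbs},
\[
\rho'_x=\frac{r}{c(x)}\,\rho_x,\qquad\rho_x[r]=c(x).
\]
Given $x$, the function $f=\min(1,r/c(x))$ takes values in $[0,1]$ and satisfies $\rho_x[f]=1-\tv{\rho_x-\rho'_x}\geq4/5$. For any $y$, it follows that
\[
\frac{c(y)}{c(x)}\geq\rho_y[f]\geq\frac35.
\]
Since $\wi\eta[m_{3t}]=\wi\eta[m_{2t}]$, we conclude that $\frac35c_\vee\leq c_\wedge\leq1$.

Next let $w=1/m_{2t}$, so that $\rho'_x[w]=w(x)/c(x)$. Comparing a maximum point of $w$ with a minimum point gives
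\[
\frac{w_\vee}{c_\vee}-\frac{w_\wedge}{c_\wedge}\leq\frac{w_\vee-w_\wedge}5.
\]
Multiplying by $\frac35c_\vee$, we get $\frac35w_\vee-w_\wedge\leq\frac15(w_\vee-w_\wedge)$, that is, $w_\vee\leq2w_\wedge$. The minimum of $m_{2t}$ is at most 1, so $M_{2t}\leq2$ and $\sigma\leq2t$.

Finally, $\wi P_t(x,\cdot)=\Gamma_w(\rho'_x)$. By Lemma \ref{lip}, any two rows of $\wi P_t$ are within $2/5$ of each other. Hence $\tilde d(2t)\leq(2/5)^2<1/4$ and $\td\leq2t$. Altogether $\sigma+\td\leq4t$. \qed

\subsection{Proof of Theorem \ref{th3}}

Here $\wi L$ is reversible with respect to $\wi\eta$, and $\|\cdot\|_p$ is the norm of $\mathbb{L}^p(\wi\eta)$. We rely on Starr's inequality \cite{St} (see also \cite{HP}): for any function $f$ and $1<p<\infty$,
\begin{equation}\label{starr}
\|f^*\|_p\leq\frac p{p-1}\|f\|_p,\qquad\text{where }f^*=\sup_{u\geq0}|\wi P_uf|.
\end{equation}
The first two lemmas concern the Doob process alone. They assume that $\alpha$ and $t>0$ satisfy
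\begin{equation}\label{hyp}
\wi\PP_x[T_A>t]\leq1/2\qquad\text{for all $x\in S$ and all $A$ with $\alpha(A)\geq1/2$.}
\end{equation}
The first one transfers the maximal inequality from $\wi\eta$ to $\alpha$.

\begin{lem}\label{transfer}
Under \eqref{hyp}, for any function $f$, the set
\[
G_f=\Big\{z\in S:\ \sup_{u\geq t}|\wi P_uf(z)|\leq4\|f\|_2\Big\}
\]
satisfies $\alpha(G_f)\geq1/2$. For any initial law and any $v\geq0$,
\begin{equation}\label{good}
\big|\wi\EE[f(X_{v+t});\,T_{G_f}\leq v]\big|\leq4\|f\|_2.
\end{equation}
\end{lem}
\begin{proof}
Suppose that $A=S\setminus G_f$ has $\alpha(A)>1/2$. For $z\in A$, there is $u\geq t$ with $|\wi P_uf(z)|>4\|f\|_2$. For every $v\in[0,t]$ we then have
\[
\wi P_{t-v}f^*(z)\geq|\wi P_{t-v}\wi P_{u-t+v}f(z)|>4\|f\|_2.
\]
The strong Markov property at $T_A$ and \eqref{hyp} give
\[
\wi\eta[f^*]=\wi\EE_{\wi\eta}[f^*(X_t)]\geq\wi\EE_{\wi\eta}\big[\wi P_{t-T_A}f^*(X_{T_A});\,T_A\leq t\big]>2\|f\|_2.
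\]
This contradicts \eqref{starr} with $p=2$. The bound \eqref{good} follows from the strong Markov property at $T_{G_f}$, because at least $t$ units of time remain.
\end{proof}

The next argument is that of \cite{BHP}, with Lemma \ref{transfer} in place of \eqref{starr}.

\begin{lem}\label{mix}
Under \eqref{hyp}, $\tilde d((2k+1)t)\leq3\cdot2^{-k}$ for all integers $k\geq1$.
\end{lem}
\begin{proof}
Let $\gamma$ be the spectral gap of $\wi L$ and $g$ an associated eigenfunction. Changing its sign if necessary, we may assume that $A=\{g\leq0\}$ has $\alpha(A)\geq1/2$. At a maximum point $x$ of $g$ we have $g(x)>0$, and optional stopping gives
\[
g(x)=\wi\EE_x\big[e^{\gamma(t\wedge T_A)}g(X_{t\wedge T_A})\big]\leq e^{\gamma t}g(x)/2.
\]
Thus $e^{-\gamma t}\leq1/2$.

For $B\subset S$, let $f=\wi P_{kt}(\un_B-\wi\eta(B))$. Then $|f|\leq1$ and $\|f\|_2\leq2^{-k-1}$. By \eqref{good} with $v=kt$, and by \eqref{hyp} iterated $k$ times, we have for any $x$
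\[
|\wi P_{(2k+1)t}(x,B)-\wi\eta(B)|=|\wi\EE_x[f(X_{(k+1)t})]|\leq4\|f\|_2+\wi\PP_x[T_{G_f}>kt]\leq3\cdot2^{-k}.\qedhere
\]
\end{proof}

It remains to control $m_t$. The obstacle is that $\psi$ is a priori bounded only in $\mathbb{L}^1(\wi\eta)$, where \eqref{starr} is not available. We therefore use the hitting assumption twice. Applied at the end of the conditioned trajectory, it leads from $\mathbb{L}^1$ to $\mathbb{L}^2$. Applied at the beginning, it leads from $\mathbb{L}^2$ to $\mathbb{L}^\infty$.

\begin{lem}\label{boot}
Let $H_\alpha<\infty$ and $t=2H_\alpha$. Then \eqref{hyp} holds and $M_{4t}\leq64$.
\end{lem}
\begin{proof}
We have $t>0$, because some proper subset of $S$ has $\alpha$-mass at least $1/2$. If $\alpha(A)\geq1/2$, Markov's inequality gives $\PP_x[T_A>t\mid\tau>t+s]\leq1/2$. By \eqref{path}, this means that
\begin{equation}\label{hit}
\wi\EE_x[m_s(X_t);\,T_A\leq t]\geq\tfrac12\,m_{t+s}(x)\qquad\text{for all }x\in S,\ s\geq0.
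\end{equation}
Letting $s\to\infty$ yields \eqref{hyp}.

Put $f=m_{2t}$ and $G=G_f$. Let $W$ be the event that $X$ visits $G$ during $[t,2t]$. The Markov property at time $t$ and \eqref{hit} with $s=0$ give
\[
\wi\EE_x[\psi(X_{2t});W]\geq\tfrac12\wi P_tm_t(x)=\tfrac12f(x).
\]
Multiply by $f(x)\wi\eta(x)$, sum over $x$, and reverse time on $[0,2t]$. As $\psi\wi\eta=\nu$ is a probability, \eqref{good} applies:
\[
\tfrac12\|f\|_2^2\leq\wi\EE_{\wi\eta}[f(X_0)\psi(X_{2t});W]=\wi\EE_\nu[f(X_{2t});\,T_G\leq t]\leq4\|f\|_2.
\]
Hence $\|f\|_2\leq8$. Now use \eqref{hit} with $s=3t$. Since $m_{3t}=\wi P_tf$, we get from \eqref{good} again
\[
\tfrac12m_{4t}(x)\leq\wi\EE_x[f(X_{2t});\,T_G\leq t]\leq4\|f\|_2\leq32.\qedhere
\]
\end{proof}

With $t=2H_\alpha$, the bound \eqref{DMd} and Lemmas \ref{mix} and \ref{boot} give
\[
D(25t)\leq M_{4t}\,\tilde d(21t)\leq192\cdot2^{-10}<1/4.
\]
This proves $t_\star\leq50H_\alpha$.

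We turn to the lower bounds on $t_\star$. By reversibility $\nu_s=\nu\wi P_s$, so
\begin{equation}\label{nus}
\tv{\nu_s-\wi\eta}\leq\tilde d(s)\leq D(s).
\end{equation}
Take $t=t_\star$ and $f=\min(1,1/m_t)$. Then $\nu_t[f]=1-\tv{\nu_t-\wi\eta}\geq3/4$, and for any $x$,
\[
\frac1{m_{2t}(x)}=\mu^x_{t,t}[1/m_t]\geq\mu^x_{t,t}[f]\geq\frac34-D(t)\geq\frac12.
\]
Thus $\sigma\leq2t_\star$.

Next fix $A$ with $\wi\eta(A)\geq1/2$, and let $h(v)=\sup_{x,s}\PP_x[T_A>v\mid\tau>v+s]$. The Markov property gives $h(v+v')\leq h(v)h(v')$. For $t=2t_\star$, \eqref{sub} and \eqref{nus} yield
\[
h(2t)\leq\sup_{x,s}\mu^x_{t,t+s}(S\setminus A)\leq\tfrac12+\tfrac18+\tfrac18=\tfrac34.
\]
Therefore $\EE_x[T_A\wedge u\mid\tau>u]\leq\int_0^\infty h(v)\,dv\leq2t\sum_{k\geq0}(3/4)^k=16t_\star$.

The bound on $\tv{\mu_t-\nu}$ now follows from \eqref{sub}. Finally, by Theorem \ref{th2}(a), $\tq(1/(4\kappa))\geq\max(\sigma,\td)\geq t_\star/3\geq H_{\wi\eta}/48$. \qed

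\begin{rem}
If the transition graph of $L$ is a tree, then $L$ is reversible and single points suffice:
\[
\frac{t_\star}{50}\leq\min_{o\in S}\ \sup_{x,u}\ \EE_x[T_{\{o\}}\wedge u\mid\tau>u]\leq16\,t_\star.
\]
For the left inequality, take $\alpha=\delta_o$. For the right one, choose $o$ such that every component $C$ of $S\setminus\{o\}$ has $\wi\eta(C)\leq1/2$. Starting from $C$, the hitting times of $\{o\}$ and of $S\setminus C$ coincide.
\end{rem}

\subsection{Proof of Theorem \ref{th4}}

For the lower bound we need to know that any weight can occur.

\begin{lem}\label{real}
Let $\wi L$ be an irreducible generator with invariant probability $\wi\eta$, and let $\psi>0$ satisfy $\wi\eta[\psi]=1$. There is an absorbing process with Doob transform $\wi L$, for which $\varphi=1/\psi$ and $\nu=\psi\wi\eta$.
\end{lem}
\begin{proof}
Set $L(x,y)=\wi L(x,y)\psi(y)/\psi(x)$ for $x\neq y$, and $V=\lambda-\wi L\psi/\psi$, with $\lambda$ so large that $V>0$. Then $(L-V)f=\psi^{-1}(\wi L-\lambda)(\psi f)$ for all $f$. The assertions follow, with $\lambda_1=\lambda$.
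\end{proof}

\noindent\emph{Upper bound.} Let $t=E(b)$. Since $b\geq2$, condition \eqref{hyp} holds with $\alpha=\wi\eta$. We claim that for all $x$ and $B$,
\begin{equation}\label{small}
\wi P_{3t}(x,B)\leq8\,\wi\eta(B)^{3/5}+1/b.
\end{equation}
Write $v=\wi\eta(B)$. The claim is trivial if $v=0$ or $v>1/32$. Otherwise, \eqref{starr} with $p=4/3$ shows that $B'=\{\un_B^*>4v^{3/5}\}$ has $\wi\eta(B')\leq v^{1/5}\leq1/2$. Stopping the process when it leaves $B'$, we get
\[
\wi P_{3t}(x,B)\leq4v^{3/5}+\wi\PP_x[T_{S\setminus B'}>3t]\leq4v^{3/5}+\max(v^{1/5},1/b)^3,
\]
which implies \eqref{small}.

If $0\leq f\leq b$, apply \eqref{small} to the sets $\{f>r\}$, $0<r<b$, and use Chebyshev's inequality:
\[
\wi P_{3t}f\leq1+\int_0^\infty\min\big(1,8(\|f\|_2/r)^{6/5}\big)\,dr=1+6\cdot8^{5/6}\|f\|_2\leq1+34\|f\|_2.
\]
We may take $f=m_{3t}$, because $M_{3t}\leq M_0\leq a\leq b$. By reversibility,
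\[
\|f\|_2^2=\wi\eta[\psi\,\wi P_{3t}f]\leq1+34\|f\|_2.
\]
Hence $\|f\|_2\leq35$ and $M_{6t}\leq1191$. By Theorem \ref{th1} and Lemma \ref{mix} with $k=14$, we get $d(35t)\leq3573\cdot2^{-14}<1/4$.

\smallskip
\noindent\emph{Lower bound.} Let $t$ be the supremum in the theorem, so that $d(t)\leq1/4$ for every process of the class. The choice $\psi\equiv1$ in Lemma \ref{real} gives $\tilde d(t)\leq1/4$.

Fix $B$ with $\wi\eta(B)\leq1/2$, and put $v=\max(\wi\eta(B),1/b)$ and $w=1/(2v)\in[1,b]$. Choose $\psi$ proportional to $w\un_B+\un_{S\setminus B}$. Since $w\,\wi\eta(B)\leq1/2\leq\wi\eta(S\setminus B)$, we have $\nu(B)\leq1/2$, and so $\mu^x_t(B)\leq3/4$. By \eqref{gibbs}, this means $w\wi P_t(x,B)\leq3\wi P_t(x,S\setminus B)$. Consequently, for all $x$,
\[
\wi\PP_x[T_{S\setminus B}>t]\leq\wi P_t(x,B)\leq\min(6v,3/4).
\]
If $v\leq1/36$, then $(6v)^2\leq v$. If $v>1/36$, then $(3/4)^{13}\leq v$. In both cases the Markov property gives $\wi\PP_x[T_{S\setminus B}>13t]\leq v$. Thus $E(b)\leq13t$. \qed

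\section{Examples}\label{examples}

\subsection{A two-point example}\label{two}

Take $S=\{1,2\}$, $\wi\eta=(p,1-p)$, $\nu=(q,1-q)$ and $\wi Lf=\wi\eta[f]-f$. By Lemma \ref{real}, these data come from an absorbing process with $\psi=\nu/\wi\eta$. We have $\td\leq\ln4$, $m_t=1+e^{-t}(\psi-1)$, and
\[
\tv{\wi P_t(x,\cdot)-\wi\eta}=e^{-t}(1-\wi\eta(x)),\qquad
\tv{\mu^x_t-\nu}=\frac{e^{-t}\psi(x)}{m_t(x)}\,(1-\nu(x)).
\]

\emph{The factors in Theorem \ref{th1} are optimal.} Let $q=\beta p$ with $\beta>0$ fixed. As $p\to0$ and $t\to\infty$,
\[
\frac{\tv{\mu^1_{t+u}-\nu}}{\tv{\wi P_t(1,\cdot)-\wi\eta}}\to\beta e^{-u},\qquad\kappa\to\max(1,1/\beta),\qquad M_u\to1+e^{-u}(\beta-1)_+.
\]
For $u=0$, the lower bound is attained in the limit when $\beta\leq1$, and the upper bound when $\beta\geq1$. For fixed $u>0$, the ratio of $\beta e^{-u}$ to the limit of $M_u$ tends to 1 as $\beta\to\infty$.

\emph{The delay cannot be omitted.} For $q=1/2$ and $p\to0$, we have $\kappa\leq2$ and $\td\leq\ln4$, whereas $\tq(1/4)\sim\sigma\sim\ln(1/p)$.

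\emph{The accuracy must depend on $\kappa$.} Let $q=1-\theta$ with $\theta\leq1/2$ fixed, and let $p\to0$. Then $\kappa=(1-p)/\theta\leq1/\theta$. From $x=1$, the distance to $\nu$ never exceeds $\theta$. From $x=2$, at time $\ln3$ it is at most $\psi(2)/2\leq\theta$. Hence
\[
\tq(1/\kappa)\leq\tq(\theta)\leq\ln3,\qquad\text{while}\qquad\sigma=\ln(q/p-1)\to\infty.
\]
So the bound $\sigma\leq\tq(1/(2\kappa))$ of Theorem \ref{th2} fails at accuracy $1/\kappa$, even up to a constant factor. The case $\theta=1/4$ is the counterexample announced in the introduction.

\subsection{Birth and death examples}\label{bd}

Let $L$ be an irreducible birth and death generator on $\{1,\dots,N\}$, with reversible probability $\eta$. Assume that $V(1)>0$ and that $V$ vanishes elsewhere. Let $\lambda_1<\dots<\lambda_N$ be the eigenvalues of $V-L$, with eigenfunctions $\varphi_k$ orthonormal in $\mathbb{L}^2(\eta)$. Put
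\[
c_k=\frac{V(1)\eta(1)\varphi_k(1)^2}{\lambda_k},\qquad\gamma=\lambda_2-\lambda_1,\qquad\Sigma=\sum_{k\geq2}\frac1{\lambda_k-\lambda_1}.
\]
All the quantities in Theorems \ref{th1} and \ref{th2} can be estimated from these numbers.

\begin{pro}\label{spec}
We have
\[
M_t=1+\sum_{k\geq2}\frac{c_k}{c_1}e^{-(\lambda_k-\lambda_1)t},\qquad
\kappa=\prod_{k\geq2}\frac{\lambda_k}{\lambda_k-\lambda_1}\leq e^{\lambda_1\Sigma},\qquad
\frac\Sigma8\leq\td\leq4\Sigma.
\]
\end{pro}
\begin{proof}
The function $\PP_x[\tau>t]$ is non-decreasing in $x$, hence so is $\varphi=\lim_te^{\lambda_1t}\PP_\cdot[\tau>t]$. The semi-group of a birth and death process preserves monotone functions, so $m_t=\wi P_t\psi$ is maximal at $x=1$. Under $\PP_1$, the density of $\tau$ is $V(1)\PP_1[X_t=1,\tau>t]$. The spectral decomposition thus gives $\PP_1[\tau>t]=\sum_kc_ke^{-\lambda_kt}$ and $\varphi(1)=c_1$. This proves the first formula.

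Under $\PP_N$, the time $\tau$ is a sum of independent exponential variables of parameters $\lambda_1,\dots,\lambda_N$, by the Karlin--McGregor theorem (see \cite{DM3}). The value of $\kappa=\varphi(N)$ follows.

The separation $\mathrm{s}(t)=\max_{x,y}(1-\wi P_t(x,y)/\wi\eta(y))$ is attained at the endpoints \cite[Proposition 4]{DLP}. There it equals the tail of a sum of independent exponential variables of parameters $\lambda_k-\lambda_1$, $k\geq2$ \cite{DSC}. Hence $\int_0^\infty\mathrm{s}(t)\,dt=\Sigma$. It is classical \cite{LP} that $\mathrm{s}$ is submultiplicative, that $\tilde d\leq\mathrm{s}$, and that $\mathrm{s}(2t)\leq1-(1-2\tilde d(t))^2$. So $\tilde d(t)\leq\Sigma/t$, which gives $\td\leq4\Sigma$. Also $\mathrm{s}(2\td)\leq3/4$, which gives $\Sigma\leq8\td$.
\end{proof}

In particular $t_\star$ is of order $\sigma+\Sigma$. Since $\sum_kc_k=1$ and $a=\kappa/c_1$, we also have $\sigma\leq\gamma^{-1}\ln a$. For these processes, the product $\Sigma\ln a$ coming from \eqref{DM} can therefore be replaced by the sum $\Sigma+\gamma^{-1}\ln a$.

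For the walk of the introduction, $\eta$ is proportional to $(1,\dots,1,1/2)$ and $\varphi_k(x)$ to $\sin(\theta_kx)$, where $\theta_k=(2k-1)\pi/(2N)$. One finds $\lambda_k=2(1-\cos\theta_k)$ and $c_k=(1+\cos\theta_k)/N\leq c_1$. Moreover
\[
\lambda_k-\lambda_1=4\sin\frac{k\pi}{2N}\,\sin\frac{(k-1)\pi}{2N}\geq\frac{4k(k-1)}{N^2}.
\]
Thus $\Sigma\leq N^2/4$ and $\kappa\leq e^{\pi^2/16}<2$. Using $e^{-z}\leq1/z$, we get $M_t\leq1+\Sigma/t$, and so $\sigma\leq N^2/4$. Theorem \ref{th1} now gives \eqref{walk}.

\smallskip
When absorption is slow, the estimates are precise enough to locate a cutoff. A sequence of processes is said to have a cutoff if $\tq(\epsilon)/\tq(1-\epsilon)\to1$ for all $\epsilon\in(0,1)$.

\begin{pro}
Consider a sequence of processes as above with $\lambda_1\Sigma\to0$, and let $r=\max(\sigma,\td)$. There is a cutoff if and only if $\gamma r\to\infty$. In that case $\tq(\epsilon)\sim r$ for all $\epsilon\in(0,1)$.
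\end{pro}
\begin{proof}
By Proposition \ref{spec}, $\kappa\to1$. Furthermore,
\begin{equation}\label{sandwich}
\frac1\kappa\max\Big(\tilde d(t),1-\frac1{M_t}\Big)\leq d(t)\leq1-\frac{1-\tilde d(t)}{\kappa M_t}.
\end{equation}
The left inequality comes from Theorem \ref{th1} and \eqref{invm}. The right one comes from the pointwise bounds $\mu^x_t\geq\wi P_t(x,\cdot)/(\kappa M_t)$ and $\nu\geq\wi\eta/\kappa$. Proposition \ref{spec} also shows that $e^{\gamma t}(M_t-1)$ is non-increasing. Finally, by \cite[Theorem 3]{DLP}, $\tilde d$ has a cutoff along any subsequence on which $\gamma\td\to\infty$.

Assume $\gamma r\to\infty$. If $\theta>1$, then $M_{\theta r}-1\leq e^{-\gamma(\theta-1)r}\to0$. We also have $\tilde d(\theta r)\to0$: along subsequences, either $\gamma\td\to\infty$ and the cutoff of $\tilde d$ applies, or $\td=o(r)$ and \eqref{sub} applies. If $\theta<1$, then $M_{\theta r}-1\geq e^{\gamma(1-\theta)r}\to\infty$ along the indices where $r=\sigma$, and $\tilde d(\theta r)\to1$ along those where $r=\td$. By \eqref{sandwich}, $d(\theta r)$ tends to 0 for $\theta>1$ and to 1 for $\theta<1$.

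If $\gamma r$ is bounded along a subsequence, so is $\gamma\tq(1/4)\leq3\gamma r$. The classical bound $\tilde d(t)\geq e^{-\gamma t}/2$ and \eqref{sandwich} give $\gamma\tq(\epsilon)\geq\ln(1/(2\kappa\epsilon))$. Taking $\epsilon$ small rules out a cutoff.
\end{proof}

\subsection{A product example}\label{prod}

On $\{1,2\}^n\times\{1,\dots,2^n\}$, let the coordinates evolve independently until one of them is absorbed. The first $n$ follow the process of Subsection \ref{two} with $p=1/4$ and $q=1/2$. The last one is never absorbed and is resampled uniformly at rate 1. Then
\[
a=3^n,\qquad M_t=(1+e^{-t})^n,\qquad\tfrac34e^{-t}\leq\tilde d(t)\leq(n+1)e^{-t}.
\]
The upper bound in \eqref{DM} says nothing on $d(t)$ before time $n\ln3$. The ratios $\wi P_t(x,y)/\wi\eta(y)$ also need a time of order $n$ to become bounded, since $\wi P_t(x,x)/\wi\eta(x)\geq2^ne^{-t}$. On the other hand $\sigma\sim\ln n$, so Theorem \ref{th1} gives $\tq(1/4)\leq2\ln n+O(1)$. By Theorem \ref{th3}, $\ln n$ is the exact order of $t_\star$.

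\end{document}
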